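\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\newcommand{\mM}{\mathsf{M}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\mW}{\mathsf{W}}
\newcommand{\mZ}{\mathsf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\tT}{\tilde{T}}
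\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Global existence of soliton solutions of the\\ spin non-chiral intermediate long-wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berntson, Langmann and Lenells constructed multi-soliton solutions of the spin non-chiral intermediate long-wave (sncILW) equation which are valid as long as their poles stay in a strip and do not collide. We remove both conditions for all Hermitian solitons, in the elliptic and the hyperbolic case. These solutions exist and are bounded for all times, their poles stay in a smaller closed strip, and they continue analytically through collisions, which occur only at isolated times. In the elliptic case the proof rests on a Lax pair on the Hardy space of an annulus, which also gives global solutions for all smooth periodic Hermitian data. Hermiticity cannot be dropped: an arbitrarily small non-Hermitian perturbation makes any of these solitons blow up in finite time.
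\end{abstract}

\section{Introduction}

The spin non-chiral intermediate long-wave (sncILW) equation was introduced by Berntson, Langmann and Lenells in \cite{BLLspin}. In \cite{BLL}, they constructed multi-soliton solutions, both periodic and on the real line, whose poles and residues follow the elliptic or hyperbolic spin Calogero-Moser (sCM) system \cite{GH,KBBT}. Their theorem is conditional: it applies only while the poles remain in a certain strip and are distinct. They expected these conditions to be superfluous and the solutions to extend to all times \cite[Remark~7 after Theorem~2.1]{BLL}. In this paper we prove this for Hermitian solutions, with bounds that are uniform in time, and we disprove it for non-Hermitian solutions.

The closest earlier result concerns the limiting spin Benjamin-Ono (sBO) equation. G\'erard \cite{Gerard} found a Lax pair for it, proved global well-posedness, and deduced that the poles avoid the real line as long as they do not collide. For the sncILW equation, the conserved momentum $\int\tr(\mU^2-\mV^2)\,\dd x$ is indefinite and gives no control of the solution. We are not aware of an earlier global existence theorem for general multi-solitons or general smooth data, even in the scalar case.

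\subsection{The sncILW equation}
Fix $\delta>0$ and an integer $d\geq1$. The sncILW equation for $\C^{d\times d}$-valued functions $\mU(x,t)$, $\mV(x,t)$ is
\begin{equation}\label{eq:sncILW}
\begin{aligned}
\mU_t+\{\mU,\mU_x\}+T\mU_{xx}+\tT\mV_{xx}+\ii[\mU,T\mU_x+\tT\mV_x]&=0,\\
\mV_t-\{\mV,\mV_x\}-T\mV_{xx}-\tT\mU_{xx}+\ii[\mV,T\mV_x+\tT\mU_x]&=0,
\end{aligned}
\end{equation}
where
\[
Tf(x)=\frac1\pi\,\mathrm{p.v.}\!\int\beta(x'-x)f(x')\,\dd x',\qquad
\tT f(x)=\frac1\pi\int\beta(x'-x+\ii\delta)f(x')\,\dd x'.
\]
We consider two cases.
\begin{itemize}
\item \emph{Periodic case.} The fields are $2\ell$-periodic and the integrals run over one period. With $\zeta$ the Weierstrass function with half-periods $(\ell,\ii\delta)$, we set $\beta(z)=\zeta(z)-\zeta(\ell)z/\ell$, $\gamma_0=\pi/(2\ell\delta)$ and $\alpha(z)=\beta(z)+\gamma_0z$.
\item \emph{Real-line case.} The integrals run over $\R$, and we set $c=\pi/2\delta$, $\gamma_0=0$ and $\alpha(z)=\beta(z)=c\coth(cz)$.
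\end{itemize}
In both cases $\alpha$ is odd and $2\ii\delta$-periodic. We put $V=-\alpha'$ and $\varkappa=\alpha^2-V$; on the real line $\varkappa$ is constant.

\subsection{Main result}
Let $\Sigma=\{z\in\C:-\delta<\im z<0\}$. We say that a function $\mW(z,t)$ solves \eqref{eq:sncILW} if $\mU(x,t)=\mW(x,t)$ and $\mV(x,t)=-\mW(x-\ii\delta,t)$ do. The Hermitian $N$-soliton ansatz of \cite{BLL} is
\begin{equation}\label{eq:ansatz}
\mW=\ee^{2\ii\gamma_0\mP t}\,\mW_0\,\ee^{-2\ii\gamma_0\mP t},\qquad
\mW_0=\mM+\ii\sum_{j=1}^N\mP_j\alpha(z-a_j)-\ii\sum_{j=1}^N\mP_j^\dag\alpha(z-a_j^*),
\end{equation}
where $N\geq1$ and $\mP=\sum_j\mP_j$. (Our $a_j$ is $a_j+\ii\delta/2$ in the notation of \cite{BLL}.) We call the data $\mM,\{a_j,\mP_j\}_{j=1}^N$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(i)] $\mM=\mM^\dag$, and $\mP_j=|e_j\rangle\langle f_j|$ with $\langle f_j|e_j\rangle=1$. In the periodic case, also $\mP=\mP^\dag$.
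\item[(ii)] The $a_j$ lie in $\Sigma$ and are distinct (modulo $2\ell$ in the periodic case).
\item[(iii)] There are $v_j\in\C$ such that $v_j\mP_j=2\mP_j\mW^{(j)}$, where
\[
\mW^{(j)}=\mM+\ii\sum_{k\neq j}\mP_k\alpha(a_j-a_k)-\ii\sum_{k}\mP_k^\dag\alpha(a_j-a_k^*)
\]
is the constant term in the Laurent expansion of $\mW_0$ at $a_j$.
\end{enumerate}
The data evolve by the sCM system together with an equation for $\mM$:
\begin{equation}\label{eq:sCM}
\begin{gathered}
\ddot a_j=-4\sum_{k\neq j}\tr(\mP_j\mP_k)V'(a_j-a_k),\qquad
\dot\mP_j=-2\ii\sum_{k\neq j}[\mP_j,\mP_k]V(a_j-a_k),\\
\dot\mM=-\frac12\sum_j\sum_{k\neq j}\Big([\mP_j,\mP_k]\varkappa'(a_j-a_k)-[\mP_j^\dag,\mP_k^\dag]\varkappa'(a_j^*-a_k^*)\Big).
\end{gathered}
\end{equation}
The Hermitian case of the main theorem of \cite{BLL} reads as follows.

\begin{theorem}[{\cite[Theorem 2.1]{BLL}}]\label{thm:BLL}
Let a solution of \eqref{eq:sCM} have admissible initial data and $\dot a_j(0)=v_j$. Then \eqref{eq:ansatz} solves \eqref{eq:sncILW} on every interval $[0,\tau)$ on which condition (ii) holds.
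\end{theorem}

Our main result is that every such solution extends to a bounded real-analytic solution for all $t\in\R$. Its poles keep a fixed positive distance from $\partial\Sigma$, and it is given by \eqref{eq:ansatz}--\eqref{eq:sCM} outside a discrete set of collision times.

\subsection{Plan of the paper}
Section~\ref{sec:results} contains the precise statements. We derive the Lax pair in Section~\ref{sec:lax} and use it to construct global periodic solutions in Section~\ref{sec:global}. Periodic solitons are treated in Section~\ref{sec:periodic}, and solitons on the line in Section~\ref{sec:line}. Section~\ref{sec:examples} gives examples of collisions and of blow-up. Local existence is proved in Appendix~\ref{app:local}.

\subsection{Notation}
We write $*$ for complex conjugation, $\dag$ for Hermitian conjugation, and $D=-\ii\partial_x$. The norm $|\cdot|$ is the Euclidean or Hilbert-Schmidt norm, and $\|\cdot\|$ is the operator norm of a matrix. The Fourier coefficients of a $2\ell$-periodic function are $\hat f(k)=\frac1{2\ell}\int_{-\ell}^\ell f\ee^{-\ii kx}\dd x$ for $k\in(\pi/\ell)\Z$, and $\|\cdot\|_n$ is the $H^n$ norm. \emph{Elliptic} means meromorphic with periods $2\ell$ and $2\ii\delta$.

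\section{Results}\label{sec:results}

\subsection{Periodic case}

\begin{theorem}[Global elliptic solitons]\label{thm:periodic}
For all admissible data, the solution in Theorem~\ref{thm:BLL} extends uniquely to a smooth periodic solution on $\R\times\R$. This solution is Hermitian and real-analytic in $(x,t)$, and it has the following properties.
\begin{enumerate}
\item[(a)] For each $t$, $\mW(\cdot,t)$ is elliptic. Its poles in $\Sigma$ are, modulo $2\ell$, $N$ points $a_1(t),\dots,a_N(t)$, each repeated according to the residue of $-\ii\tr\mW$.
\item[(b)] There are $\epsilon,C>0$ such that $|\mW(z,t)|\leq C$ for all $t\in\R$ and all $z$ within distance $\epsilon$ of $\partial\Sigma$. In particular,
\[
-\delta+\epsilon\leq\im a_j(t)\leq-\epsilon\qquad(t\in\R),
\]
and every $x$-derivative of $\mU$ and $\mV$ is bounded on $\R\times\R$.
\item[(c)] The set $\cC$ of times at which two of the $a_j(t)$ coincide modulo $2\ell$ has no accumulation point. On each component of $\R\setminus\cC$, the solution is given by \eqref{eq:ansatz} with admissible data which solve \eqref{eq:sCM} and satisfy $\dot a_j=v_j$.
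\end{enumerate}
\end{theorem}

The proof uses the following result on general solutions. The operators in it are defined in Section~\ref{sec:lax}.

\begin{theorem}[Lax pair and global solutions]\label{thm:global}
For smooth periodic fields, \eqref{eq:sncILW} is equivalent to a Lax equation $L_t=[\cB,L]$. For Hermitian fields, $L$ is self-adjoint with compact resolvent and its eigenvalues are conserved. All smooth periodic Hermitian initial data give a unique smooth periodic solution for $t\in\R$, and this solution is Hermitian.
\end{theorem}

\subsection{Real-line case}
Given admissible data, let $E$ be the $d\times N$ matrix with columns $|e_j\rangle$, let $F$ be the $N\times d$ matrix with rows $\langle f_j|$, and put $\xi_j=\ee^{2ca_j}$. Define $\mM_+=\mM+\ii c(\mP-\mP^\dag)$ and the $N\times N$ matrices
\begin{equation}\label{eq:XY}
X=\diag(\xi_j),\qquad Y_{jj}=\frac{v_j}2,\qquad
Y_{jk}=-2\ii c\,\frac{\langle f_j|e_k\rangle\,\xi_k}{\xi_j-\xi_k}\quad(j\neq k).
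\end{equation}

\begin{theorem}[Global hyperbolic solitons]\label{thm:line}
For all admissible data, put $X(t)=X\ee^{4ctY}$ and
\begin{equation}\label{eq:explicit}
\mW(z,t)=\mM_++\mZ(z,t)+\mZ(z^*,t)^\dag,\qquad
\mZ(z,t)=2\ii c\,EX(t)\big(\ee^{2cz}-X(t)\big)^{-1}F.
\end{equation}
Then $\mW$ is a real-analytic Hermitian solution of \eqref{eq:sncILW} on $\R\times\R$ which extends the one in Theorem~\ref{thm:BLL}. The eigenvalues of $X(t)$ are $\ee^{2ca_j(t)}$ with $a_j(t)\in\Sigma$, and Theorem~\ref{thm:periodic}(c) holds with ``modulo $2\ell$'' omitted. The eigenvalues of $Y$ are real. If $\omega$ is the largest distance between an eigenvalue of $Y$ and an eigenvalue of $\mM_+$, then for all $x,t\in\R$,
\begin{equation}\label{eq:linebounds}
\Big|\cot\frac{\pi\im a_j(t)}{\delta}\Big|\leq\frac\omega c,\qquad
\|\mU\|,\|\mV\|\leq\|\mM_+\|+2N\big(\omega+\sqrt{c^2+\omega^2}\big).
\end{equation}
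\end{theorem}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(a)] In the periodic case there are admissible data with $d=1$ and $N=2$ for which $\cC$ contains a positive time.
\item[(b)] Let $\mW$ be any solution in Theorem~\ref{thm:periodic} or \ref{thm:line}, and let $\sigma\in\C\setminus\R$. There is a time $0<t_*<\delta/(2|\im\sigma|)$ such that $\mW(z-2\sigma t,t)+\sigma I$ is a smooth solution on $[0,t_*)$ with $\sup_x(|\mU|+|\mV|)\to\infty$ as $t\uparrow t_*$.
\end{enumerate}
\end{proposition}

We add some comments on these results and their origins.
\begin{enumerate}
\item The solutions in Proposition~\ref{prop:sharp}(b) belong to the non-Hermitian family of \cite[Theorem~2.1]{BLL}: one adds $\sigma I$ to $\mM$ and $2\sigma$ to all pole velocities. So the strip condition cannot be removed for that family. It was already noted in \cite[Section~6.1]{BLL} that the poles of a non-Hermitian one-soliton can leave the strip.
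\item The first bound in \eqref{eq:linebounds} is an equality for $N=d=1$.
\item Theorem~\ref{thm:global} confirms, in the sense of a Lax pair, the integrability conjectured in \cite{BLLspin,BLL}. For $d=1$, a Lax pair in Riemann-Hilbert form was found in \cite{BLLper}. Our $L$ is an annulus version of G\'erard's operator \cite{Gerard}, and the idea of applying its powers to constant vectors is also taken from there. A self-adjoint Lax operator for the ordinary intermediate long-wave equation is used in \cite{HKV}.
\item We describe solitons by a holomorphic matrix function of constant modulus on each boundary component. This adapts the description of scalar Benjamin-Ono solitons by inner functions \cite{GK,Sun}. Formula \eqref{eq:explicit} comes from the projection method \cite{OP,GH}, whose use at collisions is familiar from \cite{Wilson}. Real eigenvalues are excluded by a commutator identity, in the spirit of \cite{Sun,GL}.
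\item We do not prove that general smooth Hermitian solutions are bounded uniformly in time. We also do not decide whether non-Hermitian elliptic solitons survive collisions inside the strip.
\end{enumerate}

\section{Lax pair}\label{sec:lax}
Sections~\ref{sec:lax}--\ref{sec:periodic} concern the periodic case. We work with pairs $\phi=(\phi_1,\phi_2)$ of periodic functions, multiplied componentwise, and we identify a function $f$ on $\overline\Sigma$ with the pair $(f(x),f(x-\ii\delta))$. The inner product is
\[
\langle\phi,\psi\rangle=\frac1{2\ell}\int_{-\ell}^\ell\big(\phi_1^\dag\psi_1+\phi_2^\dag\psi_2\big)\,\dd x,
\]
with a trace inserted for matrices. The unknown is the pair $\mW=(\mW_1,\mW_2)=(\mU,-\mV)$. With $\cJ\mW=(T\mW_1-\tT\mW_2,\ \tT\mW_1-T\mW_2)$, equation \eqref{eq:sncILW} becomes
\begin{equation}\label{eq:W}
\mW_t+\{\mW,\mW_x\}+\cJ\mW_{xx}+\ii[\mW,\cJ\mW_x]=0.
\end{equation}

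For $k\neq0$, the operators $T$ and $\tT$ multiply $\ee^{\ii kx}$ by $\ii\coth k\delta$ and $\ii/\sinh k\delta$, respectively \cite[Section~1]{BLLper}. There is a unique decomposition
\begin{equation}\label{eq:AB}
\mW_x=\mA+\mB,\qquad\hat\mA_2(k)=\ee^{-k\delta}\hat\mA_1(k),\qquad\hat\mB_2(k)=\ee^{k\delta}\hat\mB_1(k),
\end{equation}
with $\hat\mA(0)=\hat\mB(0)=0$. Thus $\mB$ is holomorphic in $\Sigma$, and $\mA$ is holomorphic in the mirror strip $\Sigma^*=\{0<\im z<\delta\}$. We have $|\hat\mA(k)|+|\hat\mB(k)|\leq C|k||\hat\mW(k)|$, and $\mA=\mB^\dag$ if $\mW$ is Hermitian. The formulas for $T$ and $\tT$ give $\cJ\mA=\ii\mA$ and $\cJ\mB=-\ii\mB$. Hence \eqref{eq:W} is equivalent to
\begin{equation}\label{eq:local}
\mW_t+2\mA\mW+2\mW\mB+\ii(\mA-\mB)_x=0.
\end{equation}

Let $\sH$ be the Hardy space of pairs of $\C^d$-valued $L^2$ functions with $\hat\phi_2(k)=\ee^{k\delta}\hat\phi_1(k)$ for all $k$. Its smooth elements are the periodic functions that are holomorphic in $\Sigma$ and smooth on $\overline\Sigma$. The orthogonal projection $\Pi$ onto $\sH$ commutes with $D$. Multiplication by $\mB$ or by $\mA^\dag$ preserves $\sH$, so multiplication by $\mA$ preserves $\sH^\perp$. For $\lambda\in\R$ define
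\[
G_\lambda=\ii D^2-2\ii\lambda D+2\mB,\qquad
\tilde G_\lambda=\ii D^2-2\ii\lambda D-2\mA,\qquad
K=G_0-2\ii D(D+\mW).
\]
The Lax pair consists of the following operators on $\sH$:
\begin{equation}\label{eq:LB}
L=\Pi(D+\mW),\qquad\cB=\Pi K=G_0-2\ii DL.
\end{equation}
If $\mW$ is smooth and Hermitian, then $L$ is a bounded symmetric perturbation of $D$. It is therefore self-adjoint with compact resolvent, and its eigenfunctions are smooth. Moreover, the formal adjoint of $K$ satisfies $K+K^\dag=2(\mA+\mB)-2\ii[D,\mW]=0$. So $K$ is skew-symmetric on each of the two components separately, and $\cB$ is skew-symmetric on $\sH$.

\begin{proposition}\label{prop:lax}
A smooth pair $\mW$ solves \eqref{eq:local} if and only if $L_t=[\cB,L]$. In that case, for every $\lambda$,
\begin{equation}\label{eq:intertwine}
\mW_t=\tilde G_\lambda(D+\mW-\lambda)-(D+\mW-\lambda)G_\lambda.
\end{equation}
\end{proposition}

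\begin{proof}
The terms containing $\lambda$ on the right of \eqref{eq:intertwine} add up to $-2\lambda\mW_x+2\lambda(\mA+\mB)=0$. We also have $\ii[D^2,\mW]=2\mW_xD-\ii\mW_{xx}$ and $D\mB=\mB D-\ii\mB_x$. Hence the right side of \eqref{eq:intertwine} is multiplication by
\[
\mathsf F=-2\mA\mW-2\mW\mB-\ii(\mA-\mB)_x,
\]
and \eqref{eq:intertwine} is the same as \eqref{eq:local}.

On $\sH$ we have $G_0-2\ii[D,L]=G_0-2\Pi\mW_x=\Pi\tilde G_0$. Since $\tilde G_0$ preserves $\sH^\perp$, also $\Pi\tilde G_0\Pi=\Pi\tilde G_0$. Therefore
\[
[\cB,L]=(G_0-2\ii[D,L])L-LG_0=\Pi\big(\tilde G_0(D+\mW)-(D+\mW)G_0\big)=\Pi\mathsf F,
\]
while $L_t=\Pi\mW_t$. It remains to see that $\Pi\mZ=0$ on $\sH$ implies $\mZ=0$. Testing on $\ee^{\ii kz}$ and $\ee^{\ii k'z}$ gives $\hat\mZ_1(k'-k)+\ee^{(k+k')\delta}\hat\mZ_2(k'-k)=0$ for all $k,k'$, which proves this.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $\mW$ be a smooth Hermitian solution. For smooth $\phi(0)\in\sH$, the equation $\phi_t=G_\lambda\phi$ has a unique smooth solution, and $\phi(t)\in\sH$. Each of the relations $L\phi=\lambda\phi$ and $(D+\mW)\phi=\lambda\phi$ holds at all times if it holds at one time. In particular, $\dim\ker(L-\lambda)$ is independent of $t$.
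\end{lemma}

\begin{proof}
The group $\ee^{\ii t(D^2-2\lambda D)}$ is unitary on each $H^n$ and preserves $\sH$ and $\sH^\perp$. Multiplication by $\mA$ or $\mB$ is bounded on each $H^n$. By Duhamel iteration, $G_\lambda$ and $\tilde G_\lambda$ generate invertible evolutions on each $H^n$. The first preserves $\sH$ and the second preserves $\sH^\perp$. By \eqref{eq:intertwine}, $\psi=(D+\mW-\lambda)\phi$ satisfies $\psi_t=\tilde G_\lambda\psi$. Hence the conditions $\psi\in\sH^\perp$ and $\psi=0$ are both preserved.
\end{proof}

\section{Global smooth solutions}\label{sec:global}
In this section we complete the proof of Theorem~\ref{thm:global}. The next lemma is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
Smooth Hermitian initial data give a smooth Hermitian solution of \eqref{eq:W} on an interval $[-\tau,\tau]$, where $\tau>0$ depends only on a bound for $\|\mW(0)\|_2$. It is unique among smooth periodic solutions, and $\|\mW(t)\|_0\leq\ee^{C|t|}\|\mW(0)\|_0$ with $C=C(\ell,\delta)$.
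\end{lemma}

The operators $T\partial_x$ and $\tT\partial_x$ have even symbols. Hence $\int[\mU,T\mU_x]$, $\int[\mV,T\mV_x]$ and $\int([\mU,\tT\mV_x]+[\mV,\tT\mU_x])$ all vanish. Adding the two equations in \eqref{eq:sncILW} and integrating shows that
\begin{equation}\label{eq:m0}
m_0=\hat\mW_1(0)-\hat\mW_2(0)\quad\text{is conserved.}
\end{equation}
Let $u_1,\dots,u_d\in\sH$ be the constant functions given by the standard basis of $\C^d$.

\begin{lemma}\label{lem:estimates}
Let $\mW$ be smooth and Hermitian.
\begin{enumerate}
\item[(a)] $\|\mW\|_n\leq C_n\big(|m_0|+\sum_\mu\|Lu_\mu\|_n\big)$ for $n\geq0$.
\item[(b)] For $n=1,2$ and smooth $\phi\in\sH$, the norms $\|\phi\|_n$ and $\|L^n\phi\|_0+\|\phi\|_0$ are equivalent, with constants depending only on a bound for $\|\mW\|_{n-1}$.
\item[(c)] $\|\cB u_\mu\|_n\leq C_n\|\mW\|_0$ for $n\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the $k$-th Fourier mode, $\Pi$ projects onto the direction $(1,\ee^{k\delta})$. The cosine of the angle between $(1,\ee^{k\delta})$ and $(1,\ee^{-k\delta})$ is $1/\cosh k\delta$.

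(a) We have $Lu_\mu=\Pi\mW u_\mu$ and $\hat\mW(-k)=\hat\mW(k)^\dag$. Hence
\[
\sum_{\mu,\pm}\big|\widehat{Lu_\mu}(\pm k)\big|^2
=\sum_\pm\frac{|\hat\mW_1(k)+\ee^{\pm k\delta}\hat\mW_2(k)|^2}{1+\ee^{\pm2k\delta}}
\geq\Big(1-\frac1{\cosh k\delta}\Big)|\hat\mW(k)|^2.
\]
This controls all modes $k\neq0$. For $k=0$, the left side controls $\hat\mW_1(0)+\hat\mW_2(0)$, and $m_0$ is the difference.

(b) For $n=1$, use $\|\Pi\mW\phi\|_0\leq C\|\mW\|_0\|\phi\|_{L^\infty}$ and $\|\phi\|_{L^\infty}\leq\eta\|\phi\|_1+C_\eta\|\phi\|_0$ with $\eta$ small. For $n=2$, the bound $\|\Pi\mW\phi\|_1\leq C\|\mW\|_1\|\phi\|_1$ shows that $\|\phi\|_2$ is equivalent to $\|L\phi\|_1+\|\phi\|_1$. Now apply the case $n=1$ and $\|L\phi\|_0^2\leq\|L^2\phi\|_0\|\phi\|_0$.

(c) By \eqref{eq:LB}, $\cB u_\mu=2\mB u_\mu-2\Pi\mW_xu_\mu=-2\Pi\mA u_\mu$. The $k$-th mode of $\mA$ points along $(1,\ee^{-k\delta})$. Thus $|\widehat{\cB u_\mu}(k)|\leq C|k||\hat\mW(k)|/\cosh k\delta$.
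\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By Proposition~\ref{prop:lax} and Lemmas~\ref{lem:transport} and \ref{lem:local}, it remains to bound $\|\mW\|_2$ on any bounded interval of existence. On such an interval $\|\mW\|_0$ is bounded. Let $n\in\{1,2\}$, assume that $\|\mW\|_{n-1}$ is bounded, and put $g=\sum_\mu\|L^{n+1}u_\mu\|_0^2$. By \eqref{eq:m0} and Lemma~\ref{lem:estimates}(a),(b), we have $\|\mW\|_n\leq C(1+\sqrt g)$. The Lax equation gives
\[
\partial_t(L^{n+1}u_\mu)=\cB L^{n+1}u_\mu-L^{n+1}\cB u_\mu.
\]
The first term does not contribute to $\dot g$, since $\cB$ is skew-symmetric. By Lemma~\ref{lem:estimates}(b),(c),
\[
\|L^{n+1}\cB u_\mu\|_0\leq C\|L\cB u_\mu\|_n\leq C(1+\|\mW\|_n).
\]
Hence $|\dot g|\leq C(1+g)$, and $\|\mW\|_n$ is bounded by Gr\"onwall's inequality. Apply this with $n=1$ and then with $n=2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:periodic}}\label{sec:periodic}

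\subsection{A description of solitons that includes collisions}
Let $\cS_N$ be the set of smooth Hermitian pairs $\mW$ with the following property. There are a $d\times d$ matrix $\Phi$ with smooth columns $\phi_\mu\in\sH$, and numbers $\lambda_\mu\in[0,\pi/\ell)$ and $\rho_\mu>0$, such that
\begin{equation}\label{eq:Phi}
(D+\mW)\Phi=\Phi\Lambda,\qquad\Phi_1^\dag\Phi_1=I,\qquad\Phi_2^\dag\Phi_2=\diag(\rho_\mu^2),
\end{equation}
where $\Lambda=\diag(\lambda_\mu)$, and such that $\det\Phi$ has $N$ zeros $a_1,\dots,a_N$ in $\Sigma$ modulo $2\ell$, counted with multiplicity.

For $\mW\in\cS_N$, the formulas
\begin{equation}\label{eq:WPhi}
\mW=\ii\Phi'\Phi^{-1}+\Phi\Lambda\Phi^{-1},\qquad\tr\mW=\ii\frac{(\det\Phi)'}{\det\Phi}+\tr\Lambda
\end{equation}
extend $\mW$ meromorphically to $\Sigma$. Since $\mW$ is Hermitian on both boundary lines, Schwarz reflection extends it to an elliptic function with $\mW(z^*)^\dag=\mW(z)$. Its poles in $\Sigma$ are the $a_j$, with multiplicities as in Theorem~\ref{thm:periodic}(a).

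\begin{lemma}\label{lem:class}
The functions $\mW_0$ in \eqref{eq:ansatz} with admissible data are exactly the elements of $\cS_N$ for which the zeros of $\det\Phi$ are simple.
\end{lemma}

\begin{proof}
Let $\mW=\mW_0$ have admissible data. It is elliptic because $\mP=\mP^\dag$, and it is Hermitian on $\partial\Sigma$. Consider the equation $\Psi'=-\ii\mW\Psi$. Near $a_j$, put $w=z-a_j$ and $g=I-\mP_j+w\mP_j$, and write $\mW=\ii\mP_j/w+\mW_{\rm reg}$. The substitution $\Psi=g\tilde\Psi$ gives
\[
\tilde\Psi'=-\ii g^{-1}\mW_{\rm reg}\,g\,\tilde\Psi.
\]
The polar part of $g^{-1}\mW_{\rm reg}\,g$ is $\mP_j\mW^{(j)}(I-\mP_j)/w$, which vanishes by (iii). Thus every fundamental solution $\Psi$ is holomorphic near $a_j$, and $\det\Psi$ has a simple zero there. Consequently $\Psi$ is holomorphic on $\overline\Sigma$.

Choose $\Psi(0)=I$. The matrix $\Psi^\dag\Psi$ is constant on each boundary line. It equals $I$ on $\R$ and some $C_0>0$ on $\R-\ii\delta$. Write $\Psi(z+2\ell)=\Psi(z)\Omega$. Then $\Omega^\dag\Omega=I$ and $\Omega^\dag C_0\Omega=C_0$, so $\Omega$ and $C_0$ commute. After multiplying $\Psi$ on the right by a constant unitary matrix, both are diagonal. Write $\Omega=\ee^{-2\ii\ell\Lambda}$ with $\lambda_\mu\in[0,\pi/\ell)$. Then $\Phi=\Psi\ee^{\ii\Lambda z}$ is periodic and satisfies \eqref{eq:Phi}.

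Conversely, let $\mW\in\cS_N$ and let $a_j$ be a simple zero of $\det\Phi$. Let $\mathsf Q$ be the rank-one orthogonal projection with $\mathsf Q\Phi(a_j)=0$, and put $g=I-\mathsf Q+w\mathsf Q$. Then $g^{-1}\Phi$ is holomorphic and invertible near $a_j$. By \eqref{eq:WPhi}, $\mW=\ii\mathsf Q/w+g\tilde\mW g^{-1}$ with $\tilde\mW$ holomorphic. So the pole is simple, with residue $\ii\mP_j$, where
\[
\mP_j=\mathsf Q-\ii(I-\mathsf Q)\tilde\mW(a_j)\mathsf Q.
\]
Since $\mP_j\mathsf Q=\mP_j$ and $\mathsf Q\mP_j=\mathsf Q$, the matrix $\mP_j$ is a rank-one idempotent. The constant term of $\mathsf Q\mW$ at $a_j$ is $\mathsf Q\tilde\mW(a_j)\mathsf Q$, a multiple of $\mathsf Q$. Multiplying on the left by $\mP_j$ gives (iii).

If all zeros are simple, the residue of $\mW$ at $a_j^*$ is $-\ii\mP_j^\dag$. The residues of an elliptic function sum to zero, so $\mP=\mP^\dag$. By Liouville's theorem, $\mW$ has the form of $\mW_0$ with a constant $\mM$, and $\mM=\mM^\dag$ by symmetry.
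\end{proof}

In the next three propositions, $\mW(t)$ is the global solution from Theorem~\ref{thm:global} with $\mW(0)\in\cS_N$.

\begin{proposition}\label{prop:invariance}
For all $t$ we have $\mW(t)\in\cS_N$, with $\lambda_\mu$ and $\rho_\mu$ independent of $t$.
\end{proposition}

\begin{proof}
Evolve the columns of $\Phi$ by $\partial_t\phi_\mu=G_{\lambda_\mu}\phi_\mu$. By Lemma~\ref{lem:transport}, they remain in $\sH$ and satisfy $(D+\mW)\phi_\mu=\lambda_\mu\phi_\mu$. Therefore $\partial_t\phi_\mu=K\phi_\mu$. Since $K$ is skew-symmetric on each component, the mean of $f=\phi_\mu^\dag\phi_\nu$ over each boundary line is conserved.

On each line we also have $f_x=\ii(\lambda_\nu-\lambda_\mu)f$. As $f$ is periodic and $|\lambda_\nu-\lambda_\mu|<\pi/\ell$, it is independent of $x$. This proves \eqref{eq:Phi} for all $t$. In particular, $\det\Phi$ never vanishes on $\partial\Sigma$. By the argument principle, its number of zeros is constant.
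\end{proof}

\subsection{Uniform bounds}

\begin{proposition}\label{prop:uniform}
The conclusion of Theorem~\ref{thm:periodic}(b) holds.
\end{proposition}

\begin{proof}
For $k\in(\pi/\ell)\Z$, put $\phi_{\mu,k}=\ee^{\ii kz}\phi_\mu\in\sH$. By \eqref{eq:Phi}, these functions are pairwise orthogonal, and
\[
L\phi_{\mu,k}=(\lambda_\mu+k)\phi_{\mu,k},\qquad
\|\phi_{\mu,k}\|_0^2=1+r_{\mu,k}^2,\qquad r_{\mu,k}=\rho_\mu\ee^{k\delta}.
\]
Their closed span is $\Phi\sH$. A smooth $\phi\in\sH$ lies in $\Phi\sH$ if $\Phi^{-1}\phi$ has no poles in $\Sigma$. By the local Smith normal form of $\Phi$, this amounts to at most $N$ linear conditions. Hence $\Phi\sH$ has codimension at most $N$.

The orthogonal complement of $\Phi\sH$ is therefore spanned by at most $N$ further eigenvectors of $L$, with eigenvalues $\nu_j$. The spectrum of $L$ is conserved with multiplicities by Lemma~\ref{lem:transport}, and the numbers $\lambda_\mu+k$ are conserved by Proposition~\ref{prop:invariance}. So the $\nu_j$ are independent of $t$.

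Let $u$ be a constant unit vector. The function $u^\dag\phi_{\mu,k}$ is holomorphic and periodic, so it has the same mean on both boundary lines. Its modulus is at most $1$ on one line and at most $r_{\mu,k}$ on the other. Thus
\[
|\langle u,\phi_{\mu,k}\rangle|\leq2\min(1,r_{\mu,k}).
\]
Expanding $u$ in eigenvectors of $L$, we obtain
\begin{equation}\label{eq:key}
\|L^nu\|_0^2\leq2\max_j|\nu_j|^{2n}+4\sum_{\mu,k}(\lambda_\mu+k)^{2n}\min\big(r_{\mu,k}^2,r_{\mu,k}^{-2}\big).
\end{equation}
The right side is finite and independent of $t$.

Now \eqref{eq:key} with $n=1$, \eqref{eq:m0} and Lemma~\ref{lem:estimates}(a) bound $\|\mW\|_0$ uniformly in $t$. Next, \eqref{eq:key} with $n=2$ and Lemma~\ref{lem:estimates}(b) bound $\|Lu_\mu\|_1$. By Lemma~\ref{lem:estimates}(a) again, $\|\mW\|_1$ is uniformly bounded, and hence so is $\mW$ on $\partial\Sigma$.

It follows that $\Phi$, $\Phi^{-1}$ and $\Phi'=\ii\Phi\Lambda-\ii\mW\Phi$ are uniformly bounded on $\partial\Sigma$. By the maximum principle, $\Phi$ and $\Phi'$ are uniformly bounded on $\overline\Sigma$. So there is an $\epsilon>0$, independent of $t$, such that $\Phi^{-1}$ exists and is uniformly bounded within distance $\epsilon$ of $\partial\Sigma$. The claim follows from \eqref{eq:WPhi}, reflection, and Cauchy's estimates.
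\end{proof}

\subsection{Analyticity in time}
Put $q(z)=\ee^{-\ii\pi z/\ell}$, which maps $\Sigma$ onto the annulus $\ee^{-\pi\delta/\ell}<|q|<1$. Define
\[
p(q)=\prod_{j=1}^N\big(q-q(a_j)\big)=\sum_{s=0}^Np_sq^s.
\]

\begin{proposition}\label{prop:analytic}
The coefficients $p_s$ are real-analytic in $t$, and $\mU,\mV$ are real-analytic in $(x,t)$.
\end{proposition}

\begin{proof}
For $n\in\Z$ and $k=n\pi/\ell$, let
\[
m_n=\hat\mW_1(k)-\ee^{-k\delta}\hat\mW_2(k)=-\frac{\pi\ii}\ell\sum\operatorname{Res}\big(q(z)^n\mW(z)\big),
\]
where the sum is over the poles in $\Sigma$ modulo $2\ell$. By \eqref{eq:WPhi}, the function $p(q(z))\mW(z)$ is holomorphic in $\Sigma$, and
\begin{equation}\label{eq:recursion}
\tr m_n=\frac\pi\ell\sum_jq(a_j)^n,\qquad\sum_{s=0}^Np_sm_{n+s}=0\qquad(n\in\Z).
\end{equation}
Since $\mW$ is Hermitian, we have for $k\neq0$
\begin{equation}\label{eq:recover}
\hat\mW_1(k)=\frac{\ee^{k\delta}m_n-\ee^{-k\delta}m_{-n}^\dag}{2\sinh k\delta},\qquad
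\hat\mW_2(k)=\frac{m_n-m_{-n}^\dag}{2\sinh k\delta}.
\end{equation}
Thus $\mW$ is determined by the finite-dimensional vector $y=(m_1,\dots,m_N,\hat\mW_1(0))$. Indeed, Newton's identities express the $p_s$ as polynomials in $\tr m_1,\dots,\tr m_N$. The recursion in \eqref{eq:recursion} then gives all $m_n$, because $p_N=1$ and $p_0\neq0$. Finally, \eqref{eq:m0} and \eqref{eq:recover} give $\mW$.

Fix $t_0$ and apply this procedure to all $y$ in a small neighbourhood of $y(t_0)$. The roots of $p$ then stay in a compact subset of an annulus $r'<|q|<r$ with $\ee^{-\pi\delta/\ell}<r'<r<1$. The $m_n$ are holomorphic in $y$ and are obtained from powers of the companion matrix of $p$. Hence, uniformly in the neighbourhood,
\[
|m_n|\leq Cr^n,\qquad|m_{-n}|\leq C(r')^{-n}\qquad(n\geq0).
\]
So the coefficients \eqref{eq:recover} decay exponentially and uniformly, also when $y$ and $y^*$ are treated as independent variables. For some $\eta>0$, we obtain a real-analytic map $y\mapsto\mathcal W(y)$ into the Banach space with norm $\sum_k\ee^{\eta|k|}|\hat\mW(k)|$. It satisfies $\mW(t)=\mathcal W(y(t))$ for $t$ near $t_0$.

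By \eqref{eq:W}, $\dot y$ is a continuous quadratic polynomial of $\mW$ on this Banach space. Hence $y(t)$ solves an ordinary differential equation with real-analytic right side, and is real-analytic. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
By Lemma~\ref{lem:class}, the initial value lies in $\cS_N$. Theorem~\ref{thm:global} gives a unique global solution, which by uniqueness extends the solution in Theorem~\ref{thm:BLL}. Analyticity, (a) and (b) follow from Propositions~\ref{prop:invariance}--\ref{prop:analytic}. The discriminant of $p$ is real-analytic in $t$ and non-zero at $t=0$. So its zero set $\cC$ has no accumulation point.

Let $J$ be a component of $\R\setminus\cC$. On $J$, the $a_j(t)$ can be chosen real-analytic, and by Lemma~\ref{lem:class}, $\mW(t)$ has the form of $\mW_0$ with admissible data. The sum of its spins is $\ell m_0/\pi$, which by \eqref{eq:m0} is the constant matrix $\mP$. Hence $\ee^{-2\ii\gamma_0\mP t}\mW(t)\ee^{2\ii\gamma_0\mP t}$ also has the form of $\mW_0$, with admissible data $\mM(t),\{a_j(t),\mP_j(t)\}$ that depend smoothly on $t\in J$.

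Fix $t_1\in J$ and apply Theorem~\ref{thm:BLL} to the data at time $t_1$. Equation \eqref{eq:sncILW} is invariant under time translations and under conjugation by constant unitary matrices. By uniqueness, our data therefore agree with the resulting solution of \eqref{eq:sCM} on an interval $[t_1,t_1+\tau)$. So \eqref{eq:sCM} and $\dot a_j=v_j$ hold at $t_1$. Since $t_1$ was arbitrary, this proves (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:line}}\label{sec:line}
In this section $\xi=\ee^{2cz}$. The strip $\Sigma$ corresponds to $\im\xi<0$, and its two boundary lines correspond to $\xi>0$ and $\xi<0$. Since $\alpha(z-a_j)=c+2c\xi_j/(\xi-\xi_j)$, formula \eqref{eq:explicit} agrees with \eqref{eq:ansatz} at $t=0$.

\subsection{The constraints in matrix form}
Let $\Gamma=\int_0^\infty\ee^{-\ii sX}FF^\dag\ee^{\ii sX^\dag}\dd s$, so that $\Gamma_{jk}=-\ii(FF^\dag)_{jk}/(\xi_j-\xi_k^*)$. This matrix is positive definite, because the $\xi_j$ are distinct and the rows of $F$ are non-zero. We have
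\begin{equation}\label{eq:relations}
\begin{gathered}
X\Gamma-\Gamma X^\dag=-\ii FF^\dag,\qquad[X,Y]=2\ii c(I-FE)X,\\
(Y+\ii c)F=F\mM_++2c\,\Gamma X^\dag E^\dag.
\end{gathered}
\end{equation}
The second relation expresses $\langle f_j|e_j\rangle=1$ and the off-diagonal part of \eqref{eq:XY}. The $j$-th row of the third is condition (iii).

The map $\mathcal L(Z)=XZ-ZX^\dag$ is injective and satisfies $\mathcal L(Z)^\dag=-\mathcal L(Z^\dag)$. By \eqref{eq:relations},
\begin{align*}
\mathcal L(Y\Gamma)&=[X,Y]\Gamma-\ii YFF^\dag\\
&=\ii c(X\Gamma+\Gamma X^\dag)-2\ii c\big(FEX\Gamma+\Gamma X^\dag E^\dag F^\dag\big)-\ii F\mM_+F^\dag.
\end{align*}
This is anti-Hermitian, so $Y\Gamma$ is Hermitian. Now replace $(X,Y,E,F)$ by
\[
(\Gamma^{-1/2}X\Gamma^{1/2},\ \Gamma^{-1/2}Y\Gamma^{1/2},\ E\Gamma^{1/2},\ \Gamma^{-1/2}F).
\]
This does not change \eqref{eq:explicit}. Afterwards $Y=Y^\dag$, and \eqref{eq:relations} holds with $\Gamma=I$. Put
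\[
X_t=\ee^{2ctY}X\ee^{2ctY},\qquad E_t=E\ee^{-2ctY},\qquad F_t=\ee^{2ctY}F.
\]
The quadruple $(X_t,Y,E_t,F_t)$ is similar to $(X(t),Y,E,F)$, and it again satisfies \eqref{eq:relations} with $\Gamma=I$. Eliminating $E_t$ from these relations gives
\begin{equation}\label{eq:reduced}
X_t-X_t^\dag=-\ii F_tF_t^\dag,\qquad(Y+\ii c)X_t-X_t^\dag(Y-\ii c)=-\ii F_t\mM_+F_t^\dag.
\end{equation}

\subsection{Bounds}
Let $\chi$ be a unit eigenvector of $X_t$ with eigenvalue $\xi_j(t)$, and put $u=F_t^\dag\chi$. Taking expectations in \eqref{eq:reduced} yields
\[
2\im\xi_j=-|u|^2,\qquad2c\re\xi_j=(\chi^\dag Y\chi)|u|^2-u^\dag\mM_+u.
\]
Since $X_t$ is invertible, $u\neq0$. Hence $\im\xi_j<0$ and $c|\re\xi_j|\leq\omega|\im\xi_j|$. This shows that $a_j(t)\in\Sigma$ and proves the first bound in \eqref{eq:linebounds}. In particular, $\mU$ and $\mV$ are real-analytic on $\R\times\R$.

For real $\xi$, let $R=(\xi-X_t)^{-1}$ and $\Theta=I-\ii F_t^\dag RF_t$. By \eqref{eq:reduced}, $R-R^\dag=-\ii R^\dag F_tF_t^\dag R$, so $\Theta$ is unitary. Insert $2cE_tX_t=F_t^\dag(Y-\ii c)-\mM_+F_t^\dag$ into \eqref{eq:explicit} and use the second identity in \eqref{eq:reduced}. This gives
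\[
\mW=\Theta^\dag\mM_+\Theta+2c\xi\,F_t^\dag R^\dag RF_t.
\]
The last term is semidefinite, so its norm is at most the modulus of its trace, which is
\[
2c|\xi|\,\ii\tr(R-R^\dag)=\sum_j\frac{4c|\xi||\im\xi_j|}{|\xi-\xi_j|^2}
\leq2c\sum_j\frac{|\xi_j|+|\re\xi_j|}{|\im\xi_j|}.
\]
Here we used $|\xi-\xi_j|^2\geq2|\xi|(|\xi_j|-|\re\xi_j|)$. The second bound in \eqref{eq:linebounds} follows.

\subsection{Dynamics}
The set $\cC$ is the zero set of the discriminant of $X(t)$, which is analytic and non-zero at $t=0$. So $\cC$ has no accumulation point. On a component of $\R\setminus\cC$, choose an analytic $g(t)$ such that $\tilde X=g^{-1}X(t)g=\diag(\xi_j)$ and such that $\Omega=g^{-1}\dot g$ has zero diagonal. Put $\tilde Y=g^{-1}Yg$, $\tilde E=Eg$, $\tilde F=g^{-1}F$ and $S=\tilde F\tilde E$.

These matrices satisfy \eqref{eq:relations} with $\Gamma=(g^\dag\ee^{4ctY}g)^{-1}$. So the columns of $\tilde E$ and the rows of $\tilde F$ define admissible data with $v_j=2\tilde Y_{jj}$, and $\tilde Y$ has the form \eqref{eq:XY}. The matrix $\mP=EF$ is constant, and hence so is $\mM$.

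Differentiation gives $\partial_t\tilde X+[\Omega,\tilde X]=4c\tilde X\tilde Y$, that is,
\[
\dot a_j=2\tilde Y_{jj},\qquad\Omega_{jk}=2\ii S_{jk}V(a_j-a_k)\quad(j\neq k).
\]
The equations $\partial_t\tilde E=\tilde E\Omega$ and $\partial_t\tilde F=-\Omega\tilde F$ give the equation for $\mP_j$ in \eqref{eq:sCM}. The diagonal of $\partial_t\tilde Y=[\tilde Y,\Omega]$ gives $\ddot a_j=8\sum_{k\neq j}S_{jk}S_{kj}(V\alpha)(a_j-a_k)$. Since $V'=-2V\alpha$, this is the equation for $a_j$ in \eqref{eq:sCM}.

It remains to verify \eqref{eq:sncILW} for all $t$. Let $\mA=\partial_z\mZ$ and $\mB(z)=\mA(z^*)^\dag$, so that $\mW'=\mA+\mB$. These functions are $2\ii\delta$-periodic and decay exponentially as $\re z\to\pm\infty$. They are holomorphic on the closures of $\Sigma^*$ and $\Sigma$, respectively. Cauchy's theorem gives $\cJ\mA=\ii\mA$ and $\cJ\mB=-\ii\mB$, and likewise for their derivatives. So \eqref{eq:sncILW} is again equivalent to \eqref{eq:local}.

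The left side of \eqref{eq:local} is a rational function of $\xi$ which vanishes at $0$ and $\infty$. Let $t\notin\cC$ and $w=z-a_j$. Near $a_j$ we have $\mA=-\ii\mP_j/w^2+\mA^{(j)}+O(w)$, where $\mA^{(j)}=-\ii\sum_{k\neq j}\mP_kV(a_j-a_k)$ up to a multiple of $\mP_j$. The polar part of the left side of \eqref{eq:local} at $a_j$ is
\[
\frac{2(\mP_j^2-\mP_j)}{w^3}+\frac{\ii(\dot a_j\mP_j-2\mP_j\mW^{(j)})}{w^2}+\frac{\ii(\dot\mP_j-2[\mP_j,\mA^{(j)}])}{w}.
\]
It vanishes by admissibility and \eqref{eq:sCM}. By Hermitian symmetry there is no pole at $a_j^*$ either. Hence \eqref{eq:local} holds for $t\notin\cC$, and by continuity for all $t$. This proves Theorem~\ref{thm:line}.\qed

\section{Collisions and blow-up}\label{sec:examples}
In this section we prove Proposition~\ref{prop:sharp}. For a solution in $\cS_N$, the relation $\mA=\mW'-\mB$ continues $\mA$ from $\Sigma^*$ into $\Sigma$. Thus $\mA$ is elliptic, with poles only at the lattice translates of the $a_j$ and with zero residues. Likewise, $\mB$ is elliptic with poles only at the translates of the $a_j^*$. By analytic continuation, \eqref{eq:local} holds as an identity between meromorphic functions of $z$. The same is true on the real line, by Section~\ref{sec:line}.

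\subsection{A collision}
Let $d=1$, $a\in\Sigma$ and $\mW(z,0)=2\ii\alpha(z-a)-2\ii\alpha(z-a^*)$. A non-zero solution of $\Psi'=-\ii\mW\Psi$ is holomorphic on $\overline\Sigma$ with a double zero at $a$. As in the proof of Lemma~\ref{lem:class}, it follows that $\mW(0)\in\cS_2$.

Suppose that the discriminant of $p$ vanishes for all $t$. Then $\mW=2\ii/w+O(1)$ and $\mA=-2\ii/w^2+O(1)$, where $w=z-a(t)$ and $a(t)$ is analytic. The coefficient of $w^{-3}$ in \eqref{eq:local} is then $8-4\neq0$, a contradiction. By Proposition~\ref{prop:analytic}, the two zeros are therefore distinct at some time $t_0<0$. By Lemma~\ref{lem:class}, $\mW(t_0)$ has admissible data. The solution with these initial data has a collision at time $-t_0>0$. This proves (a).

\subsection{Non-Hermitian blow-up}
Let $\mW^\sigma(z,t)=\mW(z-2\sigma t,t)+\sigma I$. Together with $\mA(z-2\sigma t,t)$ and $\mB(z-2\sigma t,t)$, this function satisfies \eqref{eq:local}, because the two new terms $-2\sigma\mW'$ and $2\sigma(\mA+\mB)$ cancel.

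Let $t_*$ be the first positive time at which some $a_j(t)+2\sigma t$ leaves $\Sigma$ or some $a_j(t)^*+2\sigma t$ leaves $\Sigma^*$. Since $a_j(t)\in\Sigma$ for all $t$, we have $0<t_*<\delta/(2|\im\sigma|)$. For $0\leq t<t_*$, the shifted $\mA$ and $\mB$ are holomorphic on the closures of $\Sigma^*$ and $\Sigma$, respectively, and they still have zero mean in the periodic case. So \eqref{eq:local} is equivalent to \eqref{eq:sncILW}, and $\mW^\sigma$ is a smooth solution.

At $t=t_*$, the function $\tr\mW^\sigma$ is a translate of $\tr\mW$ plus a constant, so none of its poles cancel. One of them lies on a line $\im z\in\delta\Z$, and hence, by $2\ii\delta$-periodicity, one lies on $\partial\Sigma$. Away from its poles, $\tr\mW^\sigma(\cdot,t_*)$ is the pointwise limit of $\tr\mW^\sigma(\cdot,t)$. Therefore $\sup_x(|\mU|+|\mV|)\to\infty$ as $t\uparrow t_*$. This proves (b).\qed

\appendix

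\section{Proof of Lemma~\ref{lem:local}}\label{app:local}
We use the standard energy method; see, for example, \cite[Chapter~16]{Taylor}. Write \eqref{eq:W} as
\[
\mW_t+\cJ\mW_{xx}+\cN_\mW\mW=0,\qquad\cN_\mW\mZ=\{\mW,\mZ_x\}+\ii[\mW,\cJ\mZ_x].
\]
The operator $\cJ\partial_x$ equals $\diag(-|D|,|D|)$ plus a Fourier multiplier with exponentially decaying symbol. Hence $|\re\langle\mZ,\cJ\mZ_{xx}\rangle|\leq C\|\mZ\|_0^2$.

For Hermitian $\mW$, the maps $\mZ\mapsto\{\mW,\mZ\}$ and $\operatorname{ad}_\mW\colon\mZ\mapsto[\mW,\mZ]$ are symmetric. Therefore
\[
\re\langle\mZ,\{\mW,\mZ_x\}\rangle=-\tfrac12\langle\mZ,\{\mW_x,\mZ\}\rangle,\qquad
\re\langle\mZ,\ii\operatorname{ad}_\mW|D|\mZ\rangle=\tfrac12\langle\mZ,\ii[\operatorname{ad}_\mW,|D|]\mZ\rangle,
\]
and the same identities hold on each component separately. Since $\big||k|-|k'|\big|\leq|k-k'|$, the last commutator has norm at most $C\sum_k|k||\hat\mW(k)|\leq C\|\mW\|_2$ on $L^2$. Thus
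\begin{equation}\label{eq:energy}
|\re\langle\mZ,\cN_\mW\mZ\rangle|\leq C\|\mW\|_2\|\mZ\|_0^2.
\end{equation}

For $n\geq2$, the difference $\partial_x^n(\cN_\mW\mW)-\cN_\mW\partial_x^n\mW$ is a sum of products of $\partial_x^jf$ and $\partial_x^{n-1-j}g$, with $f,g\in\{\mW_x,\cJ\mW_x\}$. By the Gagliardo-Nirenberg inequalities, its $L^2$ norm is at most $C_n\|\mW\|_2\|\mW\|_n$. Together with \eqref{eq:energy}, this gives
\[
\Big|\frac{\dd}{\dd t}\|\mW\|_n^2\Big|\leq C_n(1+\|\mW\|_2)\|\mW\|_n^2.
\]
The same estimate holds for the Galerkin approximations obtained by projecting onto $|k|\leq k_0$, and these are Hermitian. The case $n=2$ gives an interval of existence which is independent of $k_0$ and depends only on a bound for $\|\mW(0)\|_2$. On this interval, all $H^n$ norms are bounded uniformly in $k_0$. By the Arzel\`a-Ascoli theorem, a subsequence converges to a smooth Hermitian solution.

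If $\tilde\mW$ is another smooth solution, then $\mZ=\mW-\tilde\mW$ satisfies $\mZ_t+\cJ\mZ_{xx}+\cN_\mW\mZ+\cN_\mZ\tilde\mW=0$. Uniqueness follows from \eqref{eq:energy} and Gr\"onwall's inequality. Finally, $\langle\mW,\cN_\mW\mW\rangle=0$ by cyclicity of the trace, which gives the bound on $\|\mW\|_0$.\qed

\begin{thebibliography}{99}

\bibitem{BLLspin}
B.~K. Berntson, E.~Langmann, and J.~Lenells.
Spin generalizations of the Benjamin-Ono equation.
\emph{Lett. Math. Phys.} 112, 2022. arXiv:2201.07269.

\bibitem{BLL}
B.~K. Berntson, E.~Langmann, and J.~Lenells.
Elliptic soliton solutions of the spin non-chiral intermediate long-wave equation.
arXiv:2211.13791, 2022.

\bibitem{GH}
J.~Gibbons and T.~Hermsen.
A generalisation of the Calogero-Moser system.
\emph{Physica D} 11:337--348, 1984.

\bibitem{KBBT}
I.~Krichever, O.~Babelon, E.~Billey, and M.~Talon.
Spin generalization of the Calogero-Moser system and the matrix KP equation.
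In \emph{Topics in Topology and Mathematical Physics}, American Mathematical Society, 1995.

\bibitem{Gerard}
P.~G\'erard.
The Lax pair structure for the spin Benjamin-Ono equation.
arXiv:2202.08219, 2022.

\bibitem{BLLper}
B.~K. Berntson, E.~Langmann, and J.~Lenells.
On the non-chiral intermediate long wave equation II: periodic case.
\emph{Nonlinearity} 35, 2022. arXiv:2103.02572.

\bibitem{HKV}
B.~Harrop-Griffiths, R.~Killip, and M.~Vi\c{s}an.
A priori bounds and equicontinuity of orbits for the intermediate long wave equation.
\emph{J. Evol. Equ.} 26:81, 2026. arXiv:2506.23868.

\bibitem{GK}
P.~G\'erard and T.~Kappeler.
On the integrability of the Benjamin-Ono equation on the torus.
\emph{Comm. Pure Appl. Math.} 74:1685--1747, 2021.

\bibitem{Sun}
R.~Sun.
Complete integrability of the Benjamin-Ono equation on the multi-soliton manifolds.
\emph{Comm. Math. Phys.} 383, 2021. arXiv:2004.10007.

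\bibitem{OP}
M.~A. Olshanetsky and A.~M. Perelomov.
Classical integrable finite-dimensional systems related to Lie algebras.
\emph{Phys. Rep.} 71:313--400, 1981.

\bibitem{Wilson}
G.~Wilson.
Collisions of Calogero-Moser particles and an adelic Grassmannian.
\emph{Invent. Math.} 133:1--41, 1998.

\bibitem{GL}
P.~G\'erard and E.~Lenzmann.
Global well-posedness and soliton resolution for the half-wave maps equation with rational data.
arXiv:2412.03351, 2024.

\bibitem{Taylor}
M.~E. Taylor.
\emph{Partial Differential Equations III: Nonlinear Equations}.
Springer, second edition, 2011.

\end{thebibliography}
\end{document}
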